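\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{condition}[thm]{Condition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\DeclareMathOperator{\cov}{Cov}
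\DeclareMathOperator{\piv}{Piv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\leng}{Length}
\DeclareMathOperator{\card}{Card}

\title{A short proof of quasi-independence for nodal lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the quasi-independence theorem of Rivera and Vanneuville for crossings, circuits and numbers of level lines of a planar Gaussian field. Among functions with no critical value within $\delta$ of the level, any event of this kind is at uniform distance at least $\delta$ from its complement. Its indicator can therefore be replaced by a Lipschitz functional, and the theorem follows from Gaussian integration by parts and a union bound. The events are never discretized, the Kac--Rice formula is not used, and $C^2$ sample paths suffice. We also correct the dependence on the level in the original statement; the nodal case is unaffected.
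\end{abstract}

\tableofcontents

\section{Introduction}

In this article, we give a new proof of the quasi-independence theorem of Rivera and Vanneuville, Theorem~1.12 of~\cite{rv}.\footnote{We follow the numbering of the arXiv version of~\cite{rv}.} Throughout, $f$ is a centered stationary Gaussian field on $\R^2$ whose covariance function $\kappa(x)=\E[f(0)f(x)]$ satisfies $\kappa(0)=1$. For $p\in\R$, the theorem bounds the correlation between the topology of the \textbf{level set} $\{f+p=0\}$ and of the \textbf{excursion set} $\{f+p\geq0\}$ in one region, and their topology in another, distant region.

\paragraph{Earlier quasi-independence results.}
Beffara and Gayet~\cite{bg} proved box-crossing estimates for nodal lines of symmetric, positively correlated fields with $\kappa(x)=O(|x|^{-\alpha})$ and $\alpha=325$. Beliaev and Muirhead~\cite{bm} reached $\alpha>16$. The quasi-independence theorem allowed Rivera and Vanneuville to reach $\alpha>4$, and also to bound the lower deviations of the number of nodal components. Their proof applies an interpolation formula of Piterbarg's type~\cite{pit} to a percolation model on a fine lattice. Pivotal sites are then controlled by a case analysis in plane geometry and by the Kac--Rice formula. Numbers of components require a further discretization argument.

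A second proof is due to Beliaev, Muirhead and Rivera~\cite{bmr}. They establish an exact formula, in terms of pivotal measures, for the covariance of two topological events on stratified sets, and deduce a mixing bound in every dimension (their Corollary~1.2). This formula is the input of later works such as~\cite{bmm,mca}. It contains more information than we obtain here, but its proof is long. For \emph{monotone} events there are softer arguments, see~\cite{mv,mui}. They do not cover events defined by numbers of components.

\paragraph{Conditions on the field.}
We make a single assumption.

\begin{condition}\label{c.field}
The field $f$ is a.s.\ $C^2$, and $\partial^\beta\kappa(x)\to0$ as $|x|\to+\infty$ whenever $|\beta|\leq2$.
\end{condition}

In~\cite{rv}, the same decay is assumed, $f$ is continuous and non-degenerate, and $\kappa$ is $C^8$. These hypotheses imply Condition~\ref{c.field}, because a continuous stationary Gaussian field with $C^6$ covariance is a.s.\ $C^2$. Recall also that the derivatives of $f$ are jointly Gaussian, with covariances given by the corresponding derivatives of $(x,y)\mapsto\kappa(x-y)$. For both facts, see Appendix~A of~\cite{ns16}.

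\paragraph{The quasi-independence result.}
A \textbf{block} is either a rectangle $[a,b]\times[a',b']$ with $a\leq b$ and $a'\leq b'$, or an annulus $x+([-a,a]^2\setminus\,]-b,b[^2)$ with $0<b\leq a$. A crossing of a rectangle is a continuous path in it that joins two opposite sides. A circuit of an annulus is a loop in it that separates the inner boundary from the outer one.

For $i\in\{1,2\}$, let $\calF_i$ be a family of $k_i\geq1$ blocks, which may overlap. Let $\calK_i$ be the union of these blocks and $\calC_i$ the union of their boundaries. Set
\[
m_i=\area(\calK_i)+\leng(\calC_i)+k_i\,,
\]
\[
\eta=\max_{x\in\calK_1,\,y\in\calK_2}|\kappa(x-y)|\,,\qquad
\eta_+=\max_{x\in\calK_1,\,y\in\calK_2}\max(\kappa(x-y),0)\,.
\]
The \textbf{type} $\tau_i(u)$ of a function $u:\R^2\to\R$ is the list of the following numbers:
\begin{itemize}
\item for each rectangle of $\calF_i$, the four indicators of the existence of a left-right or top-bottom crossing in $\{u\geq0\}$ or in $\{u<0\}$;
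\item for each annulus of $\calF_i$, the two indicators of the existence of a circuit in $\{u\geq0\}$ or in $\{u<0\}$;
\item for each block of $\calF_i$, the number of connected components of $\{u=0\}$ that it contains.
\end{itemize}

\begin{thm}\label{t.main}
Assume Condition~\ref{c.field}. There exist $d,C<+\infty$, depending only on $\kappa$, with the following property. Let $p\in\R$, let $\calF_1,\calF_2$ be such that $\dist(\calK_1,\calK_2)>d$, and let $A_i$ belong to the $\sigma$-algebra generated by $\tau_i(f+p)$. Then
\[
\big|\prob[A_1\cap A_2]-\prob[A_1]\prob[A_2]\big|\leq C\,\eta\,(1+|p|)^4\,e^{-p^2/(1+\eta_+)}\,m_1m_2\,.
\]
\end{thm}

\begin{remark}\label{r.level}
The bound stated in~\cite{rv} has an additional factor $(1-\eta^2)^{-1/2}\geq1$, and has $e^{-p^2}$ in place of $e^{-p^2/(1+\eta_+)}$. Theorem~\ref{t.main} gives that bound whenever $\eta_+p^2\leq1$. This includes the case $p=0$, which is the only one used in the two applications of~\cite{rv}. After enlarging $d$, it also includes every $p$ if $\kappa\leq0$ outside a bounded set. For all other fields, \emph{the bound with $e^{-p^2}$ fails when $|p|$ is large}, as we show in Appendix~\ref{s.level}. Thus Theorem~\ref{t.main} implies the original statement for every field for which that statement is true.
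\end{remark}

\paragraph{Proof sketch.}
Call a function $\delta$-stable if it has no critical value in $[-\delta,\delta]$, where sides and corners of blocks are taken into account. A gradient flow shows that two $\delta$-stable functions at uniform distance less than $\delta$ have the same type. Hence $\un_{A_i}$ agrees, on stable functions, with a functional which is $3/\delta$-Lipschitz for the uniform norm and constant near each stable function. By Gaussian interpolation, the covariance of the two functionals is at most $9\eta/\delta^2$ times the probability of being unstable in both regions. This probability is $O(\delta^2m_1m_2)$. The powers of $\delta$ cancel, and we let $\delta$ go to $0$.

\paragraph{Origin of the ideas.}
The closest argument that we know is Muirhead's~\cite{mui}. He applies the interpolation formula, with the $\ell^1$ bound on gradients that we use in Section~\ref{s.lip}, to the threshold of an increasing event, which is Lipschitz for the uniform norm. He also uses the absence of critical values near the level to remove the resulting sprinkling. The interpolation formula itself is classical, see~\cite{pit} or Lemma~3.4 of~\cite{cha}. That the covariance is governed by a pair of critical points of interpolated fields is the insight of~\cite{rv,bmr}.

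Lemma~\ref{l.type} rests on the usual deformation argument of Morse theory. For numbers of components, it is a two-sided form of Corollary~4.3 of Nazarov and Sodin~\cite{ns09}, and it is in the spirit of the stability of persistence diagrams~\cite{ceh}. The net argument for Lemma~\ref{l.prob} is of Bulinskaya's type; see Section~5 of~\cite{ns09} for a similar one.

What we believe to be new is the use of two-sided stability to build a Lipschitz functional for events that need not be monotone, together with the cancellation of $\delta$, thanks to which this replacement costs nothing.

\paragraph{Outline.}
Section~\ref{s.lip} contains the covariance bound for Lipschitz functionals. In Section~\ref{s.proof} we state two lemmas on stable functions, deduce Theorem~\ref{t.main}, and then prove the lemmas. Appendix~\ref{s.level} is not needed for the proof.

\section{Quasi-independence for Lipschitz functionals}\label{s.lip}

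\begin{notation}
Let $f'$ be an independent copy of $f$. For $t\in[0,1]$, the field $f_t=tf+\sqrt{1-t^2}\,f'$ has the law of $f$, and $\E[f(x)f_t(y)]=t\kappa(x-y)$. We equip $C(\calK_i)$ with the uniform norm, and regard continuous functions on $\R^2$ as elements of $C(\calK_i)$ by restriction. For $F:C(\calK_i)\to\R$, we denote by $\piv(F)$ the closed set of those $h$ that have no neighborhood on which $F$ is constant.
\end{notation}

\begin{prop}\label{p.lip}
For $i\in\{1,2\}$, let $F_i:C(\calK_i)\to[0,1]$ be $L$-Lipschitz. Then
\[
|\cov(F_1(f),F_2(f))|\leq\eta L^2\int_0^1\prob\big[f\in\piv(F_1),\ f_t\in\piv(F_2)\big]\,dt\,.
\]
\end{prop}

\begin{proof}
Let $n\geq1$. Choose points $x_1,\dots,x_N\in\calK_1$ and a continuous partition of unity $(\psi_a)_{a\leq N}$ on $\calK_1$ with $\psi_a$ supported within distance $1/n$ of $x_a$. The function $z\in\R^N\mapsto F_1(\sum_az_a\psi_a)$ is $L$-Lipschitz for the $\ell^\infty$ norm. Let $g_1$ be its convolution with a smooth probability density supported in $[-1/n,1/n]^N$. Then $g_1$ is smooth with bounded derivatives, and $\|\nabla g_1\|_{\ell^1}\leq L$ everywhere. Construct points $y_b\in\calK_2$ and a function $g_2$ from $F_2$ in the same way, and put $X=(f(x_a))_a$ and $Y_t=(f_t(y_b))_b$.

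For $t<1$, the field $\frac{d}{dt}f_t=f-\frac{t}{\sqrt{1-t^2}}f'$ is uncorrelated with $f_t$, and its covariance with $f$ is $\kappa$. Gaussian integration by parts therefore gives
\[
\frac{d}{dt}\E[g_1(X)g_2(Y_t)]=\sum_{a,b}\kappa(x_a-y_b)\,\E[\partial_ag_1(X)\,\partial_bg_2(Y_t)]\,.
\]
Since $Y_0$ is independent of $X$, we obtain
\begin{equation}\label{e.finite}
|\cov(g_1(X),g_2(Y_1))|\leq\eta L^2\int_0^1\prob\big[\nabla g_1(X)\neq0,\ \nabla g_2(Y_t)\neq0\big]\,dt\,.
\end{equation}
Now let $n\to+\infty$. Since $\sum_af(x_a)\psi_a\to f$ uniformly on $\calK_1$, we have $g_1(X)\to F_1(f)$. Moreover, if $f\notin\piv(F_1)$, then $\nabla g_1(X)=0$ for all large $n$. The same holds for $g_2$, $Y_t$ and $f_t$. We conclude by dominated convergence on the left of~\eqref{e.finite} and by the reverse Fatou lemma on the right.
\end{proof}

\section{Quasi-independence for level sets: the proof of Theorem~\ref{t.main}}\label{s.proof}

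The boundary of a block is the union of four or eight closed \textbf{sides}, half of them horizontal and half of them vertical. Their endpoints are the \textbf{corners}. A side of a degenerate rectangle may be a single point. For $I\subseteq\{1,2\}$, write $\nabla_Iu=(\partial_ju)_{j\in I}$ and define a compact set $\calK_i^I\subseteq\calK_i$ as follows:
\begin{itemize}
\item $\calK_i^{\{1,2\}}=\calK_i$;
\item $\calK_i^{\{1\}}$ (resp.\ $\calK_i^{\{2\}}$) is the union of the horizontal (resp.\ vertical) sides of the blocks of $\calF_i$;
\item $\calK_i^\emptyset$ is the set of their corners.
\end{itemize}

\begin{defi}
Let $\delta>0$. A function $u\in C^2(\R^2)$ is \textbf{$\delta$-stable} for $\calF_i$ if there are no $I\subseteq\{1,2\}$ and $x\in\calK_i^I$ such that $|u(x)|\leq\delta$ and $\nabla_Iu(x)=0$. (For $I=\emptyset$ the last condition always holds.) We write $\calS_i^\delta$ for the set of these functions.
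\end{defi}

\subsection{The proof of Theorem~\ref{t.main} from two lemmas}

The first lemma is deterministic, and the second involves no topology.

\begin{lemma}\label{l.type}
If $u,v\in\calS_i^\delta$ and $\max_{\calK_i}|u-v|<\delta$, then $\tau_i(u)=\tau_i(v)$.
\end{lemma}

\begin{lemma}\label{l.prob}
There exist $d,C<+\infty$, depending only on $\kappa$, such that if $\dist(\calK_1,\calK_2)>d$, then for all $p\in\R$, $t\in[0,1]$ and $0<\delta\leq1/(1+|p|)$,
\[
\prob\big[f+p\notin\calS_1^\delta,\ f_t+p\notin\calS_2^\delta\big]\leq C\,\delta^2\,(1+|p|)^4\,e^{-p^2/(1+\eta_+)}\,m_1m_2\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Write $A_i=\{\tau_i(f+p)\in T_i\}$ for some set of types $T_i$, and let $0<\delta\leq1/(1+|p|)$. Put $\calU_i=\{u\in\calS_i^\delta:\tau_i(u)\in T_i\}$. Let $\chi$ be equal to $1$ on $[0,1/3]$, to $0$ on $[2/3,+\infty]$, and affine in between. The functional
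\[
F_i(h)=\chi\big(\delta^{-1}\dist_{C(\calK_i)}(h+p,\calU_i)\big)\,,\qquad h\in C(\calK_i)\,,
\]
is $3/\delta$-Lipschitz. Let $u\in\calS_i^\delta$. The distance from $u$ to $\calU_i$ is $0$ if $\tau_i(u)\in T_i$, and by Lemma~\ref{l.type} it is at least $\delta$ otherwise. Hence $F_i$ is equal to $\un_{\tau_i(u)\in T_i}$ on the ball of radius $\delta/3$ around $u-p$. In particular $u-p\notin\piv(F_i)$, so Proposition~\ref{p.lip} and Lemma~\ref{l.prob} give
\begin{equation}\label{e.almost}
|\cov(F_1(f),F_2(f))|\leq9\,C\,\eta\,(1+|p|)^4\,e^{-p^2/(1+\eta_+)}\,m_1m_2\,.
\end{equation}
We have also shown that $F_i(f)=\un_{A_i}$ when $f+p\in\calS_i^\delta$. Lemma~\ref{l.prob}, applied with $t=0$ to $\calF_i$ and a distant translate of $\calF_i$, yields $\prob[f+p\notin\calS_i^\delta]^2=O(\delta^2)$. So the left-hand side of~\eqref{e.almost} tends to $|\cov(\un_{A_1},\un_{A_2})|$ as $\delta\to0$.
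\end{proof}

\subsection{Close stable functions have the same type}

\begin{proof}[Proof of Lemma~\ref{l.type}]
By symmetry, it is enough to show that each entry of $\tau_i(u)$ is at most the corresponding entry of $\tau_i(v)$. Fix a block $\calE\in\calF_i$.

\medskip
\noindent\textit{Step 1: a flow.} Let $w_1(x)$ (resp.\ $w_2(x)$) be the distance from $x$ to the union of the vertical (resp.\ horizontal) sides of $\calE$. The vector field
\[
V=(w_1\,\partial_1u,\ w_2\,\partial_2u)
\]
is locally Lipschitz, is tangent to each side, and vanishes at the corners. So each side is a union of complete orbits, and no other orbit meets $\partial\calE$. Thus $V$ generates a flow $(\phi_s)_{s\in\R}$ of homeomorphisms of $\calE$ which preserve each side.

The derivative of $u$ along the flow is $w_1(\partial_1u)^2+w_2(\partial_2u)^2\geq0$. If it vanishes at $x\in\calE$, then $I=\{j:w_j(x)>0\}$ satisfies $x\in\calK_i^I$ and $\nabla_Iu(x)=0$, so $|u(x)|>\delta$. This derivative is therefore at least some $c>0$ on the compact set $\calE\cap\{|u|\leq\delta\}$. With $T=2\delta/c$, we get for all $x\in\calE$:
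\begin{equation}\label{e.push}
\begin{aligned}
u(x)\geq-\delta\ &\Longrightarrow\ u(\phi_T(x))\geq\delta\ \Longrightarrow\ v(\phi_T(x))>0\,,\\
u(x)\leq\delta\ &\Longrightarrow\ u(\phi_{-T}(x))\leq-\delta\ \Longrightarrow\ v(\phi_{-T}(x))<0\,.
\end{aligned}
\end{equation}

\noindent\textit{Step 2: crossings and circuits.} By~\eqref{e.push}, $\phi_T$ maps a crossing or circuit in $\{u\geq0\}$ to one of the same kind in $\{v>0\}$. Likewise, $\phi_{-T}$ maps one in $\{u<0\}$ to one in $\{v<0\}$.

\medskip
\noindent\textit{Step 3: components.} Let $\calN(u)=\calE\cap\{u=0\}$. By stability, $\{u=0\}$ is a $C^1$ arc near each point of $\calN(u)$, misses the corners, and crosses the sides transversally. In particular it leaves $\calE$ wherever it meets $\partial\calE$. So the components of $\{u=0\}$ contained in $\calE$ are exactly the components of $\calN(u)$ that avoid $\partial\calE$. The same holds for $v$.

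If $x\in\calN(v)$, then $|u(x)|<\delta$, so $s\mapsto u(\phi_s(x))$ has exactly one zero $\sigma(x)$, at which it changes sign. It follows that $\sigma$ is continuous. Hence $\pi(x)=\phi_{\sigma(x)}(x)$ defines a continuous map $\pi:\calN(v)\to\calN(u)$, which sends points of $\partial\calE$ to points of $\partial\calE$. It is onto, because by~\eqref{e.push} $v$ changes sign along the orbit of every point of $\calN(u)$.

Let $\Gamma$ be a component of $\calN(u)$ that avoids $\partial\calE$, and choose a component $\Gamma'$ of $\calN(v)$ that meets $\pi^{-1}(\Gamma)$. By connectedness, $\pi(\Gamma')\subseteq\Gamma$. So $\Gamma'$ avoids $\partial\calE$ and the map $\Gamma\mapsto\Gamma'$ is injective.
\end{proof}

\subsection{The probability of being unstable in both regions}

\begin{proof}[Proof of Lemma~\ref{l.prob}]
Below, $|\cdot|$ is the Euclidean norm, and $C$ denotes constants that depend only on $\kappa$.

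\medskip
\noindent\textit{Step 1: choice of $d$.} The vector $(f(0),\nabla f(0))$ is non-degenerate. Indeed, $f(0)$ and $\nabla f(0)$ are independent because $\kappa$ is even. Moreover, if a directional derivative of $f$ had variance zero, then $\kappa$ would be constant in that direction and would not tend to $0$. Next, the covariances between the entries of $(f(x),\nabla f(x))$ and those of $(f_t(y),\nabla f_t(y))$ have the form $\pm t\,\partial^\beta\kappa(x-y)$ with $|\beta|\leq2$. By Condition~\ref{c.field}, there are thus $d,\lambda>0$ such that the covariance matrix of
\[
(f(x),\nabla f(x),f_t(y),\nabla f_t(y))
\]
has all its eigenvalues at least $\lambda$ whenever $|x-y|>d$ and $t\in[0,1]$. This lower bound passes to subvectors, and to the conditional covariance of some coordinates given others.

\medskip
\noindent\textit{Step 2: one pair of points.} Fix $x\in\calK_1$, $y\in\calK_2$ and $I,J\subseteq\{1,2\}$. Set
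\[
Z=(f(x),f_t(y))\,,\qquad D=(\nabla_If(x),\nabla_Jf_t(y))\,,\qquad H=(\nabla^2f(x),\nabla^2f_t(y))\,.
\]
Let $B=[-p-2\delta,-p+2\delta]^2$ and, for $\eps>0$, consider the event
\[
Q^\eps_{I,J}(x,y)=\big\{Z\in B\ \text{ and }\ |D|\leq\eps(1+|H|)\big\}\,.
\]
We claim that, for $\eps$ smaller than a constant depending only on $\kappa$,
\begin{equation}\label{e.pair}
\prob[Q^\eps_{I,J}(x,y)]\leq C\,\eps^{|I|+|J|}\,\delta^2\,(1+|p|)^4\,e^{-p^2/(1+\eta_+)}\,.
\end{equation}
By Gaussian regression, $H=M(Z,D)+R$, where $M$ is a linear map and $R$ is a centered Gaussian vector independent of $(Z,D)$. By stationarity and Step~1, $\|M\|\leq C$ and $\E[|R|^4]\leq C$. On $Q^\eps_{I,J}(x,y)$ we therefore have $|D|\leq C\eps(1+|p|+|R|+|D|)$. For small $\eps$, the last term can be absorbed, which leaves $|D|\leq C\eps(1+|p|+|R|)$. Given $(Z,R)$, the vector $D$ has dimension $|I|+|J|\leq4$ and density at most $C$. Since $R$ is independent of $Z$, it follows that
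\[
\prob[Q^\eps_{I,J}(x,y)]\leq C\,\eps^{|I|+|J|}\,(1+|p|)^4\,\prob[Z\in B]\,.
\]
(This is trivial if $I=J=\emptyset$.) Let $\rho=t\kappa(x-y)$, so that $\rho\leq\eta_+$ and $1\pm\rho\geq\lambda$. The density of $Z$ is
\begin{equation}\label{e.density}
\frac{1}{2\pi\sqrt{1-\rho^2}}\exp\left(-\frac{(z_1+z_2)^2}{4(1+\rho)}-\frac{(z_1-z_2)^2}{4(1-\rho)}\right).
\end{equation}
On $B$ we have $(z_1+z_2)^2/4\geq p^2-4\delta|p|\geq p^2-4$. Hence $\prob[Z\in B]\leq C\delta^2e^{-p^2/(1+\eta_+)}$, which proves~\eqref{e.pair}.

\medskip
\noindent\textit{Step 3: a union bound.} Choose finite sets $\calV_i^{I,\eps}\subseteq\calK_i^I$ such that every point of $\calK_i^I$ is within distance $\eps$ of $\calV_i^{I,\eps}$, and
\begin{equation}\label{e.net}
\limsup_{\eps\to0}\ \eps^{|I|}\card\calV_i^{I,\eps}\leq8m_i\,.
\end{equation}
For $I=\emptyset$, take all the corners. For $|I|=1$, note that $\calK_i^I$ is a finite disjoint union of segments of total length at most $\leng(\calC_i)$. For $I=\{1,2\}$, take a grid of mesh $\eps/2$ and pick a point of $\calK_i$ in each square that meets $\calK_i$. These squares lie in the $\eps$-neighborhood of $\calK_i$, whose area tends to $\area(\calK_i)$.

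Suppose that $f+p\notin\calS_1^\delta$ and $f_t+p\notin\calS_2^\delta$. Then there are $I,J$ and $x_0\in\calK_1^I$, $y_0\in\calK_2^J$ with
\[
|f(x_0)+p|\leq\delta\,,\quad\nabla_If(x_0)=0\,,\qquad|f_t(y_0)+p|\leq\delta\,,\quad\nabla_Jf_t(y_0)=0\,.
\]
Take $x\in\calV_1^{I,\eps}$ and $y\in\calV_2^{J,\eps}$ within distance $\eps$ of $x_0$ and $y_0$. Since $f$ is $C^2$, the mean value inequality shows that, for all $\eps$ below a random threshold,
\[
|f(x)+p|\leq2\delta\qquad\text{and}\qquad|\nabla_If(x)|\leq\eps\big(|\nabla^2f(x)|+1/2\big)\,.
\]
The same holds for $f_t$ at $y$, so $Q^\eps_{I,J}(x,y)$ occurs. By Fatou's lemma,
\[
\prob\big[f+p\notin\calS_1^\delta,\ f_t+p\notin\calS_2^\delta\big]\leq\liminf_{\eps\to0}\ \sum_{I,J}\ \sum_{x\in\calV_1^{I,\eps}}\ \sum_{y\in\calV_2^{J,\eps}}\prob[Q^\eps_{I,J}(x,y)]\,.
\]
The lemma now follows from~\eqref{e.pair} and~\eqref{e.net}.
\end{proof}

\appendix

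\section{The dependence on the level}\label{s.level}

In this appendix we justify Remark~\ref{r.level}.

\begin{prop}
Assume Condition~\ref{c.field}, and assume that $\{\kappa>0\}$ is unbounded (as for the Bargmann--Fock field, where $\kappa(x)=e^{-|x|^2/2}$). Then there are no $d,C<+\infty$ for which Theorem~\ref{t.main} holds with the right-hand side
\[
\frac{C\,\eta}{\sqrt{1-\eta^2}}\,(1+|p|)^4\,e^{-p^2}\,m_1m_2\,.
\]
\end{prop}

\begin{proof}
Given $d$, fix $y$ with $|y|>d$ and $\rho=\kappa(y)\in\,]0,1[$. Take the one-point rectangles $\{0\}$ and $\{y\}$, so that $m_1=m_2=1$ and $\eta=\rho$. For $p=-\ell<0$, their crossing events are $A_1=\{f(0)\geq\ell\}$ and $A_2=\{f(y)\geq\ell\}$. We have $\prob[A_1]\prob[A_2]\leq e^{-\ell^2}$. On the other hand, integrating~\eqref{e.density} over $[\ell,\ell+1]^2$ gives
\[
\prob[A_1\cap A_2]\geq c\,e^{-(\ell+1)^2/(1+\rho)}
\]
with $c=c(\rho)>0$. So the covariance is not $O(\ell^4e^{-\ell^2})$ as $\ell\to+\infty$.
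\end{proof}

One-point rectangles are allowed in~\cite{rv}. Excluding them would not help, since a bound for all squares passes to points by shrinking the squares with $p$ fixed. The example also shows that the coefficient $1/(1+\eta_+)$ in Theorem~\ref{t.main} is optimal. The discrepancy comes from the bound~(2.5) of~\cite{rv} on a bivariate Gaussian density, where $1-t|\Sigma_{ij}|$ should read $1+t|\Sigma_{ij}|$ in the exponential. This has no effect at $p=0$.

\end{document}
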